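\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\title{A short proof of the contraction for extremal shocks up to a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\mV}{\mathcal V}
\newcommand{\mU}{\mathcal U}
\newcommand{\mB}{\mathcal B}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We give a short and self-contained proof of Vasseur's theorem that a weighted relative entropy to an extremal shock is nonincreasing, up to a shift. The shock may have any size, vacuum is allowed, and the weight does not depend on the bound on the solution. The main step is to maximize the relative entropy flux along a shock curve. One derivative and the implicit function theorem then replace the quantitative dissipation estimates of the earlier proofs. The same maximization gives the estimate on the shift.

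\section{Introduction}

This article gives a simpler proof of the main theorem of Vasseur \cite{V}, on the $L^2$ stability of extremal shocks for systems of conservation laws.

Dafermos \cite{Daf} and DiPerna \cite{DiP} used the relative entropy to compare a weak solution with a Lipschitz one. To obtain a contraction to a shock, one must let the shock drift. For convex scalar laws this is enough, by a result of Leger \cite{L}. For most systems it is not \cite{SV}. Building on \cite{LV}, Vasseur recovered the contraction for extremal shocks by giving different weights to the two sides of the shock. His result concerns bounded entropic solutions with the following property.

\begin{defi}\label{trace}
A function $U\in L^\infty((0,T)\times\R)$ has the strong trace property if, for every Lipschitz path $x(t)$, there are bounded functions $U_-(t)$, $U_+(t)$ such that, for all $T'<T$,
$$
\lim_{n\to\infty}\int_0^{T'}\esssup_{0<y<1/n}|U(t,x(t)\pm y)-U_\pm(t)|\,dt=0.
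$$
\end{defi}

The integrand decreases with $n$. So, for almost every $t$, the values $U_\pm(t)$ are the essential one-sided limits of $U(t,\cdot)$ at $x(t)$.

The difficult case in the proof is when the drift follows a shock of the solution, whose strength is arbitrary. In \cite{V} this takes four steps: Lax's integral formula for the entropy dissipation \cite{Lax}; a quantitative form of an inequality of DiPerna \cite{DiP}, in two regimes; an identity which changes the reference state; and the absorption of the resulting errors in each regime. A separate argument, based on the conservation law, then estimates the drift. Kang and Vasseur \cite{KV} derived the contraction from general criteria. Krupa \cite{K}, under slightly different hypotheses, simplified the drift and bounded the deviation of its velocity in $L^2$. Both works still go through quantitative forms of DiPerna's inequality. See also Cheng \cite{C} for fields which are not genuinely nonlinear.

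Here the four steps, and the separate argument for the drift, are replaced by Lemma \ref{max}, which finds the maximum of a function of one variable. The drift is built from two constant speeds. No result of the theory of contraction is assumed.

The closest idea in the literature is the \emph{maximal shock} of Golding, Krupa and Vasseur \cite{GKV}, which was also used by Faile \cite{F}. These authors maximize the whole weighted dissipation along a shock curve, for small shocks and weights close to $1$, and then study the maximum in detail. We maximize only the flux on the right of the drift. This does not involve the weight, and a crude quadratic bound on the maximum is enough for shocks of any size. We also add a linear term to the function being maximized, and this controls the drift.

The other ingredients are known, and are proved below for completeness. Identity (\ref{derivative}) is a differential form of the formulas of Lax and DiPerna. Lemma \ref{local}, the localization by a small weight, and the division into three cases come from \cite{V}. The approximation of the Filippov flow \cite{Fil} and Lemma \ref{balance} come from \cite{LV}. A velocity with a large negative jump outside a neighborhood of the left state is used in \cite{K}.

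\section{Presentation of the result}

\subsection{General framework}

We work in the setting of \cite{V}. Let $\mV\subset\R^m$ be open and convex, and let $A$, $\eta$, $G$ be $C^2$ on $\mV$, with $\nabla G=\nabla\eta\,\nabla A$ and $\eta$ strictly convex, in the sense that $D^2\eta>0$. We consider
\begin{equation}\label{system}
\dt U+\dx A(U)=0,\qquad \dt\eta(U)+\dx G(U)\le0.
\end{equation}
The eigenvalues of $\nabla A(u)$ are real, and $\lambda^-(u)$ is the smallest one.

To include vacuum, let $\mU$ be the set of limits of sequences in $\mV$ along which $\eta$ is bounded, and extend $\eta$ to $\mU$ by its lower limit. Then $\mU$ and $\eta$ are convex. We write $\mU_K$ for any bounded convex subset of $\mU$ on which $A$, $\eta$, $G$ are continuous up to the boundary. We may thus take $\mU_K$ compact.

An entropic weak solution with values in $\mU_K$ verifies (\ref{system}) in the sense of distributions, with initial values $U_0$ and $\eta(U_0)$. We choose its representative which is weakly-$*$ continuous in time. It takes values in $\mU_K$ at all times, since $\mU_K$ is closed and convex.

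For $w\in\mV$, the relative entropy and its flux are
\begin{align*}
\eta(u|w)&=\eta(u)-\eta(w)-\nabla\eta(w)\cdot(u-w),\\
F(u,w)&=G(u)-G(w)-\nabla\eta(w)\cdot(A(u)-A(w)).
\end{align*}
By (\ref{system}), $\dt\eta(U|w)+\dx F(U,w)\le0$. For fixed $w$ and all $u\in\mU_K$,
\begin{equation}\label{L2}
C_K^{-1}|u-w|^2\le\eta(u|w)\le C_K|u-w|^2,\qquad |F(u,w)|\le C_K|u-w|^2.
\end{equation}
Near $w$, this is Taylor's formula, as both functions vanish at $w$ together with their gradients. Away from $w$, it follows from compactness, as the convex function $\eta(\cdot|w)$ vanishes only at $w$.

We call $(u_-,u_+,c)$ an entropic discontinuity if $u_-\ne u_+$ are states in $\mU$ and
\begin{equation}\label{RH}
A(u_+)-A(u_-)=c\,(u_+-u_-),\qquad G(u_+)-G(u_-)\le c\,(\eta(u_+)-\eta(u_-)).
\end{equation}

\subsection{Hypotheses on the system}

The hypotheses at a state $U_L\in\mV$ refer to a neighborhood $B\subset\mV$ of $U_L$.
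\begin{itemize}
\item[(H1)] Each $u\in B$ is the origin of a curve $S_u(s)$, $0\le s<s_u\le\infty$, with $S_u(0)=u$ and
$$
A(S_u(s))-A(u)=\sigma_u(s)\,(S_u(s)-u).
$$
The map $u\mapsto s_u$ is Lipschitz, and $S_u(s)$, $\sigma_u(s)$ are $C^1$ in $(s,u)$. Moreover:
\begin{itemize}
\item[(a)] $\sigma_u(0)=\lambda^-(u)$ and $\sigma_u'(s)<0$;
\item[(b)] $\frac{d}{ds}\eta(u|S_u(s))>0$ for $s>0$ (which presupposes $S_u(s)\in\mV$).
\end{itemize}
\item[(H2)] An entropic discontinuity $(u_-,u_+,c)$ with $u_+\in B$ has $c\ge\lambda^-(u_+)$.
\item[(H3)] An entropic discontinuity $(u_-,u_+,c)$ with $u_-\in B$ and $c<\lambda^-(u_-)$ has $u_+=S_{u_-}(s)$ and $c=\sigma_{u_-}(s)$ for some $s$.
\end{itemize}
In \cite{V} it is also assumed that no entropic discontinuity involves vacuum. This serves to make (H2) and (H3) apply to all jumps of a solution, which is how they are stated here.

We say that $(U_L,U_R,\sigma)$ is a \emph{$1$-shock} if (H1)--(H3) hold at $U_L$ and
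$$
U_R=S_{U_L}(s_0),\qquad \sigma=\sigma_{U_L}(s_0),\qquad\text{for some }s_0>0.
$$
It is an \emph{$n$-shock} if $(U_R,U_L,-\sigma)$ is a $1$-shock for the fluxes $(-A,-G)$. This is the dual set of hypotheses (H$'$1)--(H$'$3) of \cite{V}. The isentropic and polytropic Euler systems verify both sets \cite{LV}.

\subsection{Statement of the result}

Let $S(x)=U_L$ for $x<0$ and $S(x)=U_R$ for $x>0$. The following is Theorem 2.1 of \cite{V}, with an additional dissipation term of the kind obtained in \cite{K}.

\begin{theo}\label{main}
Let $(U_L,U_R,\sigma)$ be a $1$-shock or an $n$-shock. There is $a>0$, depending only on the system and the shock, with $a<1$ for a $1$-shock and $a>1$ for an $n$-shock, such that for every $\mU_K$ there is $C_K>0$ with the following property.

Let $U$ be an entropic weak solution on $(0,T)$, $T\le\infty$, with values in $\mU_K$ and with the strong trace property. Then there is a Lipschitz path $x(t)$, with $x(0)=0$ and $|x'|\le C_K$, such that
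$$
E(t)=\int_{-\infty}^0\eta(U(t,y+x(t))|U_L)\,dy+a\int_0^\infty\eta(U(t,y+x(t))|U_R)\,dy
$$
is nonincreasing. More precisely, for $t_0=0$ and for almost every $t_0>0$,
\begin{equation}\label{contraction}
E(t)+\frac1{C_K}\int_{t_0}^t|x'(\tau)-\sigma|^2\,d\tau\le E(t_0)\qquad\text{for all }t\in[t_0,T).
\end{equation}
Moreover, for all $t<T$,
\begin{equation}\label{estimates}
\begin{aligned}
|x(t)-\sigma t|&\le C_K\sqrt t\,\|U_0-S\|_{L^2(\R)},\\
\|U(t,\cdot+x(t))-S\|_{L^2(\R)}&\le C_K\|U_0-S\|_{L^2(\R)}.
\end{aligned}
\end{equation}
\end{theo}

\noindent{\bf Remarks}
\begin{itemize}
\item The value $E=+\infty$ is allowed. Monotonicity is meant outside a null set of times, as in \cite{V}, where it takes the form $dE/dt\le0$. If $U$ is right continuous in time with values in $L^1_{\rm loc}$, then (\ref{contraction}) holds for every $t_0$.
\item Continuity up to the boundary of $\mU_K$ is also used in \cite{V}, to bound $A$ and the velocity of the drift. Some such condition is necessary. Take $A(u)=1/u$, $\eta(u)=u^2/2$, $(U_L,U_R)=(2,1)$, and let $U_0$ equal a small $\delta>0$ on $(0,1)$ and $S$ elsewhere. Any path from $0$ with $|x'|\le C$ gives $E'=(1-a)/\delta+O(|\ln\delta|)$ for small times. So no $C_K$ exists for the set $(0,2]$.
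\end{itemize}

\subsection{Main ideas of the proof}

The reflection $x\to-x$ turns an $n$-shock into a $1$-shock. If $\tilde a<1$ is the weight for the latter, dividing its functional by $\tilde a$ gives the result with $a=1/\tilde a$. So we consider only a $1$-shock. Replacing $x$, $A$, $G$ by $x-\sigma t$, $A-\sigma u$, $G-\sigma\eta$, we also assume from now on that
$$
\sigma=0.
$$
Write $\eta_L=\eta(\cdot|U_L)$, $F_L=F(\cdot,U_L)$, and likewise $\eta_R$, $F_R$. The relative entropy fluxes through a path of speed $c$ are
$$
Q_L(u,c)=F_L(u)-c\,\eta_L(u),\qquad Q_R(u,c)=F_R(u)-c\,\eta_R(u).
$$
The derivative of $E$ is at most
$$
D=a\,Q_R(U_+,x')-Q_L(U_-,x').
$$
The drift moves at a speed $v$ slightly below $\lambda^-(U_L)$ when $U$ is near $U_L$, and at a very negative speed $-M$ otherwise. The only delicate case is when it follows a shock with $U_-$ near $U_L$. Then $Q_L\ge\beta|U_--U_L|^2$, so it is enough to prove $Q_R\le C_0|U_--U_L|^2$ and to take $a\le\beta/C_0$. Now, along the shock curve from $U_-$, the flux $Q_R$ first increases and then decreases. Its maximum is reached at a state within $O(|U_--U_L|)$ of $U_R$, and $Q_R$ vanishes to second order at $U_R$. This gives the bound.

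Section \ref{weight} constructs $a$, Section \ref{drift} constructs $x(t)$, and Section \ref{proof} estimates $D$.

\section{Construction of the pseudo-norm}\label{weight}

Nothing in this section depends on $U$ or on $\mU_K$. The parameter $\theta$ serves only to estimate the drift. For the contraction alone, one may take $\theta=0$.

\begin{lemm}\label{max}
There is $C_0>0$ such that, for $(u,\theta)$ close enough to $(U_L,0)$ and all $s\in[0,s_u)$,
\begin{equation}\label{key}
Q_R(S_u(s),\sigma_u(s))+\theta\,\sigma_u(s)\le C_0\left(|u-U_L|^2+\theta^2\right).
\end{equation}
Moreover, $Q_R(U_L,\lambda^-(U_L))<0$.
\end{lemm}

\begin{proof}
Write $w=S_u(s)$ and $c=\sigma_u(s)$, and let $g(s)$ be the left-hand side of (\ref{key}). Differentiating the Rankine--Hugoniot relation in $s$ gives $(\nabla A(w)-cI)w'=c'(w-u)$. Since $\nabla F_R=\nabla\eta_R\nabla A$, we get
$$
g'(s)=c'\left[\nabla\eta_R(w)\cdot(w-u)-\eta_R(w)+\theta\right].
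$$
As $\eta_R-\eta$ is affine, $\eta(u|w)=\eta_R(u)-\eta_R(w)+\nabla\eta_R(w)\cdot(w-u)$. Hence
\begin{equation}\label{derivative}
g'(s)=\sigma_u'(s)\left[\eta(u|S_u(s))-\eta_R(u)+\theta\right].
\end{equation}
The bracket is $C^1$ in $(s,u,\theta)$ and vanishes at $(s_0,U_L,0)$. By (H1)(b), its derivative in $s$ is positive for $s>0$. The implicit function theorem gives a zero $s^*(u,\theta)$, of class $C^1$ near $(U_L,0)$, with $s^*(U_L,0)=s_0$. Since $\sigma_u'<0$, the function $g$ is strictly increasing on $[0,s^*]$ and strictly decreasing on $[s^*,s_u)$.

The functions $w^*=S_u(s^*)$ and $c^*=\sigma_u(s^*)$ are $C^1$ in $(u,\theta)$, and equal $U_R$ and $0$ at $(U_L,0)$. So $|w^*-U_R|+|c^*|\le C(|u-U_L|+|\theta|)$. As $F_R$ and $\eta_R$ vanish to second order at $U_R$,
$$
g(s)\le g(s^*)\le C|w^*-U_R|^2+|\theta|\,|c^*|\le C_0\left(|u-U_L|^2+\theta^2\right).
$$
Finally, for $(u,\theta)=(U_L,0)$ we have $Q_R(U_L,\lambda^-(U_L))=g(0)<g(s_0)=0$.
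\end{proof}

\begin{lemm}\label{local}
There are $v,\beta,r>0$ such that the closed ball $\mB=\{|u-U_L|\le r\}$ lies in $B$ and, for $u\in\mB$ and $|\theta|\le r$, we have (\ref{key}) and
\begin{equation}\label{near}
v<\lambda^-(u),\qquad Q_R(u,v)+\theta v\le0,\qquad Q_L(u,v)\ge\beta|u-U_L|^2.
\end{equation}
\end{lemm}

\begin{proof}
By (H1)(a), $\lambda^-(U_L)>\sigma=0$. By Lemma \ref{max}, we can fix $v\in(0,\lambda^-(U_L))$ with $Q_R(U_L,v)<0$. The first two inequalities follow by continuity, for $r$ small.

The function $Q_L(\cdot,v)$ and its gradient vanish at $U_L$. Its Hessian there is $D^2\eta(U_L)(\nabla A(U_L)-vI)$. This matrix is symmetric, so $\nabla A(U_L)-vI$ is self-adjoint for the scalar product $D^2\eta(U_L)$. The eigenvalues of $\nabla A(U_L)-vI$ are positive, so the Hessian is positive definite. This gives the third inequality, for $r$ small.
\end{proof}

We now choose the weight. Since $\eta_L$ has a positive minimum on the sphere $\partial\mB$, we can fix $a\in(0,1)$ so small that
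\begin{equation}\label{a}
aC_0\le\beta\qquad\text{and}\qquad h:=\eta_L-a\,\eta_R\ge2ar\quad\text{on }\partial\mB.
\end{equation}
The function $h$ is the sum of $(1-a)\eta$ and an affine function, so it is convex on $\mU$. Since $h(U_L)<0$, the bound $h\ge2ar$ extends outward along the rays from $U_L$. Therefore
\begin{equation}\label{far}
h(u)+a\theta\ge ar\qquad\text{for }u\in\mU,\quad|u-U_L|\ge r,\quad|\theta|\le r.
\end{equation}

\section{Construction of the drift}\label{drift}

Fix $\mU_K$ and a solution $U$ as in Theorem \ref{main}. Choose $M\ge v$ such that
\begin{equation}\label{M}
aF_R-F_L\le arM\qquad\text{on }\mU_K.
\end{equation}

\begin{prop}\label{path}
There is a Lipschitz path with $x(0)=0$ such that, for almost every $t$, we have $-M\le x'(t)\le v$ and
\begin{itemize}
\item $x'(t)=v$ if $U_-(t)$ and $U_+(t)$ both lie in the interior of $\mB$;
\item $x'(t)=-M$ if $U_-(t)$ and $U_+(t)$ both lie outside $\mB$.
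\end{itemize}
\end{prop}

\begin{proof}
Let $V=v$ on $\mB$ and $V=-M$ elsewhere. Solve
$$
x_n'(t)=n\int_{x_n(t)}^{x_n(t)+1/n}V(U(t,z))\,dz,\qquad x_n(0)=0.
$$
The right-hand side is measurable in $t$, Lipschitz in $x_n$, and takes values in $[-M,v]$. So $x_n$ exists and, along a subsequence, $x_n\to x$ locally uniformly and $x_n'\to x'$ weakly-$*$.

Let $U_\pm$ be the traces along $x$. For almost every $t$ at which both lie in the interior of $\mB$, we have $V(U(t,\cdot))=v$ almost everywhere near $x(t)$. Hence $x_n'(t)=v$ for $n$ large. By dominated convergence, $x'=v$ almost everywhere on this set of times. The same argument applies to the open set $\R^m\setminus\mB$.
\end{proof}

It remains to integrate the entropy inequality on each side of the path.

\begin{lemm}\label{balance}
For almost every $t$, the triple $(U_-(t),U_+(t),x'(t))$ verifies (\ref{RH}). Moreover, for $t_0=0$ and for almost every $t_0>0$,
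\begin{equation}\label{ED}
E(t)\le E(t_0)+\int_{t_0}^tD(\tau)\,d\tau\qquad\text{for all }t\in[t_0,T).
\end{equation}
\end{lemm}

\begin{proof}
Let $W(t,y)=U(t,y+x(t))$. Let $(p,q)$ be one of the pairs $\pm(u_i,A_i)$, $(\eta,G)$, $(\eta_L,F_L)$, $(\eta_R,F_R)$. For $\psi\ge0$ Lipschitz with compact support in $[0,T)\times\R$, testing $\dt p(U)+\dx q(U)\le0$ against $\psi(t,x-x(t))$ gives
\begin{equation}\label{weak}
\iint\Big[p(W)\,\dt\psi+\big(q(W)-x'p(W)\big)\,\partial_y\psi\Big]\,dy\,dt+\int p(U_0)\,\psi(0,y)\,dy\ge0.
\end{equation}
Let $\phi\ge0$ be smooth with compact support in $[0,T)$. Take $\psi=\phi(t)(1-n|y|)_+$ and let $n\to\infty$. By the trace property,
$$
q(U_+)-x'p(U_+)\le q(U_-)-x'p(U_-)\qquad\text{for almost every }t.
$$
This gives (\ref{RH}).

By (\ref{L2}), there is $N$ with $|Q_L|\le N\eta_L$ and $|Q_R|\le N\eta_R$ on $\mU_K\times[-M,M]$. Let $E_\eps$ be the functional $E$ with the factor
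$$
\chi_\eps(t,y)=\big(1-\eps(|y|+Nt)\big)_+
$$
inserted in both integrals. Apply (\ref{weak}) to $(\eta_L,F_L)$ with $\psi=\phi\chi_\eps\min(1,n(-y)_+)$, and to $(a\eta_R,aF_R)$ with $\psi=\phi\chi_\eps\min(1,ny_+)$. The terms with a derivative of $\chi_\eps$ have a nonpositive sum, because $\dt\chi_\eps=-N|\partial_y\chi_\eps|$. Dropping them, adding, and letting $n\to\infty$, we obtain
$$
\int\phi'E_\eps\,dt+\phi(0)E_\eps(0)+\int\phi\,\chi_\eps(t,0)\,D\,dt\ge0.
$$
Hence
$$
E_\eps(t)\le E_\eps(t_0)+\int_{t_0}^t\chi_\eps(\tau,0)\,D(\tau)\,d\tau
$$
for almost every $t>t_0$, whenever $t_0$ is $0$ or a right Lebesgue point of $E_\eps$. This extends to every $t>t_0$: indeed $E_\eps$ is lower semicontinuous, since $W$ is weakly-$*$ continuous in time and $\eta_L$, $\eta_R$ are convex. Finally let $\eps=1/k\to0$. Then $E_\eps$ increases to $E$ and $D$ is bounded, so (\ref{ED}) follows.
\end{proof}

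\section{Proof of Theorem \ref{main}}\label{proof}

Fix a time at which Proposition \ref{path} and (\ref{RH}) hold, and write $c=x'(t)$. We claim that
\begin{equation}\label{claim}
D+a\theta c\le aC_0\theta^2\qquad\text{for all }|\theta|\le r.
\end{equation}

\medskip\noindent{\bf Case 1: both $U_-$ and $U_+$ lie outside $\mB$.}
Then $c=-M$. By (\ref{RH}), $Q_R(U_+,c)\le Q_R(U_-,c)$. So (\ref{far}) and (\ref{M}) give
$$
D+a\theta c\le(aF_R-F_L)(U_-)-M\big(h(U_-)+a\theta\big)\le0.
$$

\medskip\noindent{\bf Case 2: $U_-=U_+=u\in\mB$.}
Then
$$
D+a\theta c=a\big(Q_R(u,v)+\theta v\big)-Q_L(u,v)+(c-v)\big(h(u)+a\theta\big).
$$
The first two terms are nonpositive by (\ref{near}). So is the last one: either $u$ is interior to $\mB$ and $c=v$, or $u\in\partial\mB$ and we use (\ref{far}) and $c\le v$.

\medskip\noindent{\bf Case 3: $U_-\ne U_+$, and one of them lies in $\mB$.}
Since $c\le v<\lambda^-$ on $\mB$, Hypothesis (H2) excludes $U_+\in\mB$. So $U_-\in\mB$, and (H3) gives $U_+=S_{U_-}(s)$ and $c=\sigma_{U_-}(s)$ for some $s$. Also $Q_L(U_-,c)\ge Q_L(U_-,v)$, as $c\le v$. By (\ref{key}), (\ref{near}) and (\ref{a}),
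$$
D+a\theta c\le aC_0\left(|U_--U_L|^2+\theta^2\right)-\beta|U_--U_L|^2\le aC_0\theta^2.
$$

\medskip
This proves (\ref{claim}). Let $\kappa=\min\{r/M,\,1/(2C_0)\}$. Since $|c|\le M$, we may take $\theta=\kappa c$, which gives
$$
D\le-\frac{a\kappa}2\,|x'|^2\qquad\text{for almost every }t.
$$
With Lemma \ref{balance}, this is (\ref{contraction}). In particular $E(t)\le E(0)$ and, by the Cauchy--Schwarz inequality,
$$
|x(t)|^2\le t\int_0^t|x'|^2\,d\tau\le\frac{2t}{a\kappa}\,E(0).
$$
By (\ref{L2}), $E(t)$ is comparable to $\|U(t,\cdot+x(t))-S\|_{L^2}^2$, so both estimates in (\ref{estimates}) follow. The weight $a$ was fixed in Section \ref{weight}, independently of $\mU_K$, and the theorem is proved. \qed

\end{document}
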